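\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\QZl}{\mathbb{Q}_{\ell}/\mathbb{Z}_{\ell}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

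\begin{document}

\title[One-cycles and supersingular curves]{One-cycles on products with a supersingular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an arbitrary smooth projective variety over a finite field and $C$ a supersingular curve.
For all primes $\ell$ outside an explicit finite set depending only on $C$,
we compute the $\ell$-adic completion of $\CH_1(X\times C)$ in terms of $\CH_0(X)$, $\CH_1(X)$ and \'etale cohomology.
The result is unconditional.
It implies, at these primes, that the degree $3$ unramified cohomology of $S\times C$ vanishes for every surface $S$,
and that the weak Mordell--Weil theorem holds for $0$-cycles on $X$ over the function field of $C$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is the Chow group of $1$-cycles modulo $n$ over a finite field,
together with the birational invariants that separate it from \'etale cohomology.

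Let $Y$ be a smooth projective variety of dimension $r$ over an algebraically closed field in which $n$ is invertible.
The coniveau spectral sequence \cite{B-O} gives an exact sequence
\begin{equation}\label{eqn:BO}
H^{2r-3}(Y,\Z/n) \to H^{r-3}(Y,\HH^r(\Z/n)) \to \CH_1(Y)/n \to H^{2r-2}(Y,\Z/n).
\end{equation}
The second term is a birational invariant, equal to the unramified cohomology $H^3_{nr}(Y,\Z/n)$ when $r=3$.
Over $\mathbb{C}$, Colliot-Th\'el\`ene--Voisin \cite{CT-V} and Ma \cite{Ma} related it to
the integral Hodge conjecture and to the Griffiths group of $1$-cycles.
There it can be nonzero \cite{Be-O}, and even infinite \cite{Sch3}, for the product of a surface and an elliptic curve.
Over a finite field, the motivic Bass conjecture predicts that $\CH_1(Y)/n$ is finite,
and Colliot-Th\'el\`ene and Kahn (\cite{CT-K}, Question 5.4) ask whether $H^3_{nr}(Y,\QZl(2))$ vanishes for all smooth projective threefolds.
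We treat these two problems for products with a supersingular curve.

Let $\F$ be a finite field of characteristic $p$ with $q$ elements,
and let $C$ be a smooth projective geometrically connected curve over $\F$ with supersingular Jacobian.
Thus there is an integer $N>0$ such that the geometric Frobenius satisfies $\Fr^{2N}=q^N$ on the first cohomology of $C$.
Throughout the paper we fix a prime
\begin{equation}\label{eqn:prime}
\ell \nmid 2pN
\end{equation}
and put $M=H^1(\bar C,\Zl)$.
If $C$ is an elliptic curve, every $\ell\nmid 6p$ is allowed.
If $C$ is a Fermat curve of degree dividing $q+1$, every $\ell\nmid 2p$ is allowed.

Let $X$ be a smooth projective geometrically connected variety of dimension $d$ over $\F$.
A divisor of degree $1$ on $C$ gives compatible decompositions
\begin{equation}\label{eqn:decomposition}
\begin{split}
\CH_1(X\times C) &= \CH_0(X)\oplus A(X)\oplus \CH_1(X), \\
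H^{2d}(X\times C,\Zl(d)) &= H^{2d}(X,\Zl(d))\oplus \bH(X)\oplus H^{2d-2}(X,\Zl(d-1)),
\end{split}
\end{equation}
where $\bH(X)=H^{2d-1}(X,M(d))$. This is a finitely generated $\Zl$-module.

\begin{theorem}[Theorems \ref{thm:surj} and \ref{thm:inj}]\label{main}
For every such $X$ and every power $n$ of $\ell$, the cycle map
\begin{equation*}
\cl : A(X)/n \to \bH(X)/n
\end{equation*}
is an isomorphism.
\end{theorem}

No hypothesis is made on $X$; in particular it is not assumed to satisfy the Tate conjecture.
In \S\ref{sec:applications} we deduce the following consequences.

\begin{corollary}\label{cor:H3nr}
For every smooth projective geometrically connected surface $S$ over $\F$ we have
$H^3_{nr}(S\times C,\QZl(2))=0$, and $\CH^2(S\times C)/n$ is finite for every power $n$ of $\ell$.
\end{corollary}

\begin{corollary}\label{cor:MW}
Let $K=\F(C)$. Then $\CH_0(X_K)/n$ is finite for every $X$ as above and every power $n$ of $\ell$.
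\end{corollary}

We also show that over $\bar\F$ the birational invariant in \eqref{eqn:BO} is the same for $X\times C$ and for $X$ (Corollary \ref{cor:Kato}).

The proof has two parts.
In \S\ref{sec:surj} we show that $\bH(X)$ is generated by classes coming from curves $T\to X$, to which Tate's isogeny theorem applies.
We use curves with a cyclic symmetry, for which a parity argument forces a supersingular factor in the Jacobian.
The position of this factor is controlled through the integral monodromy group.
In \S\ref{sec:inj} we deduce injectivity for $X$ from surjectivity for auxiliary varieties.
These parametrize $n$-th roots of divisors on curves in $X$.
A cycle with sufficiently divisible class lifts to such a variety, and the lift exhibits it as divisible by $n$.

The vanishing of $H^3_{nr}$ over finite fields was proved for conic bundles over surfaces by Parimala--Suresh \cite{P-S}.
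Tian--Xu \cite{T-X} recently proved the integral Tate conjecture for $1$-cycles on separably rationally connected fibrations over curves.
Products of a curve and a surface were studied by Colliot-Th\'el\`ene--Scavia \cite{CT-Sc} and Scavia \cite{Sc},
mainly for surfaces with trivial $\CH_0$, and under Galois-theoretic conditions or the Tate conjecture.
The first non-uniruled threefold for which the vanishing was proved over all finite extensions
is the cube of the Fermat cubic curve, treated by Scavia--Suzuki \cite{Sc-Su}; their theorem includes the ordinary case.
For general varieties, the results of Schoen \cite{Sch1}, \cite{Sch2} and of \cite{Sc-Su} assume the Tate conjecture.

Several of our tools have earlier sources.
The idea of producing Tate classes on special hyperplane sections by monodromy and the Chebotarev theorem is Schoen's \cite{Sch1}, \cite{Sch2}.
Eigenvalues forced by a Frobenius that inverts a cyclic group go back to Shafarevich--Tate and were used systematically by Ulmer \cite{Ul}.
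Our monodromy computation is modelled on the theory of vanishing lattices \cite{Ja}.
Fibre products of covering families with connected generic fibre appear, for rational curves, in \cite{T-X}.

We do not settle the question of Colliot-Th\'el\`ene and Kahn in general.
The argument of \S\ref{sec:surj} needs $C$ to be supersingular, and we prove nothing at the primes excluded by \eqref{eqn:prime}.

\vspace{3mm}

\textbf{Notation.}
We write $A/n=A/nA$ for an abelian group $A$.
We put $G=\mathrm{Gal}(\bar\F/\F)$ and $\bar X=X\otimes\bar\F$.
Varieties are quasi-projective and equidimensional, and cohomology with $\ell$-adic coefficients is \'etale.
A nonempty open subset of a projective space or a Grassmannian has a point over some extension of $\F$ of degree prime to $2\ell$.
By restriction and corestriction, such extensions will be harmless, and we make them whenever we need a general choice.

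\section{Preliminaries}\label{sec:preliminaries}

Let $U$ be a smooth variety of dimension $u$ over $\F$.
For a constructible $\Zl$-complex $\KK$ on $U$ put
\begin{equation*}
\RR(U,\KK)=R\Gamma_c(\bar U,\KK(u))[2u], \qquad \RR(U)=\RR(U,\Zl).
\end{equation*}
The complex $\RR(U)$ is covariant in $U$, and $H_j(U)=H^{-j}\RR(U)$ is the $\ell$-adic homology of $\bar U$.
We call a complex \emph{$c$-connective} if its $H^{-j}$ vanishes for $j<c$.
For a sheaf $\mathcal{F}$ supported in codimension $\geq c$,
\begin{equation}\label{eqn:connective}
\RR(U,\mathcal{F}[j]) \textrm{ is } (j+2c)\textrm{-connective}.
\end{equation}
For a lattice $L$ with a continuous action of $G$ we put
\begin{equation*}
\bH(U,L)=H^{2u-1}_c(U,L(u))=H^{-1}(G,\RR(U)\otimes L),
\end{equation*}
and $\bH(U)=\bH(U,M)$. There is an exact sequence
\begin{equation}\label{eqn:HS}
0\to (H_2(U)\otimes L)_G \to \bH(U,L)\to (H_1(U)\otimes L)^G\to 0.
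\end{equation}
Constant maps induce zero on $\bH(-,L)$.

If the cone of $\RR(U')\to\RR(U)$ is $3$-connective, then $\bH(U',L)\to\bH(U,L)$ is surjective.
This applies when $U'$ is an open subset with complement of codimension $\geq2$.
By the weak Lefschetz theorem it also applies when $U$ is projective and $U'$ is a smooth surface cut out by $u-2$ ample divisors,
and when $U$ is locally closed in a projective space and $U'$ is a general linear section of dimension $2$
(for the last case see \cite{Bei}, Lemma 3.3).

For a smooth projective curve $T$, Tate's theorem \cite{Ta} gives
$\Pic(T\times C)\otimes\Zl\simeq H^2(T\times C,\Zl(1))$, and hence
\begin{equation}\label{eqn:Tate}
\cl: A(T)\otimes\Zl \simeq \bH(T).
\end{equation}

We need the following form of the Mayer--Vietoris sequence.
Call a morphism a \emph{connected cover} if it is smooth and surjective and its generic fibre is geometrically connected.

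\begin{lemma}\label{lem:MV}
Let $X,P,P'$ be smooth and geometrically connected.
Let $f':P'\to X$ be a connected cover, and let $f:P\to X$ be a morphism whose restriction to a dense open subset $P^\circ$ is a connected cover.
Then
\begin{equation*}
\bH(P\times_XP')\to \bH(P)\times_{\bH(X)}\bH(P')
\end{equation*}
is surjective.
\end{lemma}

\begin{proof}
Since $G$ has cohomological dimension $1$, it suffices to show that the total cone of the square formed by
$\RR(P\times_XP')$, $\RR(P)$, $\RR(P')$ and $\RR(X)$ is $4$-connective.

Let $\KK'$ be the cone of the trace map $Rf'_!f'^!\Zl\to\Zl$, and let $\KK$ be the analogous cone for $P^\circ\to X$.
Both complexes lie in degrees $\leq-1$, and generically in degrees $\leq-2$.
So $\KK\otimes^{\mathbf{L}}\KK'$ lies in degrees $\leq-2$, and generically in degrees $\leq-4$.
By the K\"unneth formula, the total cone with $P^\circ$ in place of $P$ is $\RR(X,\KK\otimes^{\mathbf{L}}\KK')$.
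It is $4$-connective by \eqref{eqn:connective}.

The cone of $\RR(P\times_XP')\to\RR(P)$ is $\RR(P,f^*\KK')$.
Therefore the map from the total cone for $P^\circ$ to the total cone for $P$ has cone $\RR(P,i_*i^*f^*\KK')[1]$,
where $i$ is the inclusion of $P-P^\circ$. This is again $4$-connective by \eqref{eqn:connective}.
\end{proof}

The next lemma provides the order of the cyclic group used in \S\ref{sec:surj}.

\begin{lemma}\label{lem:prime}
There is a prime $m\nmid 2p\ell$ such that $\ell$ has odd order modulo $m$ and $q^e\equiv-1 \bmod m$ for some $e$ prime to $2\ell$.
\end{lemma}

\begin{proof}
Write $q=p^f$, choose $s\geq3$ with $2^{s-1}\nmid f$, and put
\begin{equation*}
k_0=\Q(\mu_{2^s\ell}), \qquad k=k_0(\ell^{1/2^s},\, q^{1/2^{s-1}},\, q^{1/\ell}).
\end{equation*}
A real radical of a positive rational number lies in an abelian extension of $\Q$ only if its square is rational.
By Kummer theory it follows that $q^{1/2^s}\notin k$, and that the maximal subfield of $k$ abelian over $\Q$ lies in $k_0(\sqrt p,\sqrt\ell)$.
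Hence $k(q^{1/2^s})$, $k(\mu_{2^{s+1}})$ and $k(\mu_{\ell^2})$ have degrees $2$, $2$ and $\ell$ over $k$.
By the Chebotarev theorem there is a prime $m\nmid 2p\ell$ that splits completely in $k$ and in none of these three fields.
Then $v_2(m-1)=s$ and $v_\ell(m-1)=1$.
Modulo $m$, the number $\ell$ is a $2^s$-th power, while $q$ is a $2^{s-1}\ell$-th power and not a $2^s$-th power.
So $\ell$ has odd order, and $q$ has order $2e$ with $e$ prime to $2\ell$.
\end{proof}

Finally we recall a theorem of Zalesski\u{\i} and Sere\v{z}kin (\cite{Z-S}; see also \cite{Ka}, Theorem II).

\begin{theorem}[\cite{Z-S}]\label{thm:ZS}
Let $\kappa$ be a finite field of odd characteristic and let $\nu\geq3$.
An absolutely irreducible subgroup of $\mathrm{GL}_\nu(\kappa)$ generated by transvections is conjugate to
$\SL_\nu(\kappa_0)$, $\mathrm{Sp}_\nu(\kappa_0)$ or $\mathrm{SU}_\nu(\kappa_0)$ for a subfield $\kappa_0\subset\kappa$.
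In the last case $\kappa_0$ has even degree over its prime field.
\end{theorem}

\section{Surjectivity of the cycle map}\label{sec:surj}

We say that $\bH(X,L)$ is \emph{generated by curves} if it is the sum of the images of $\bH(T,L)$,
where $T\to X$ runs over the morphisms from smooth projective curves, not necessarily geometrically connected.
This property passes to direct sums and direct summands of $L$.
It can be checked after a finite extension of the coefficient ring, and after an extension of $\F$ of degree prime to $\ell$.

\begin{theorem}\label{thm:surj}
For every smooth projective geometrically connected $X$, the group $\bH(X)$ is generated by curves.
Hence $\cl:A(X)\otimes\Zl\to\bH(X)$ is surjective.
\end{theorem}

The second assertion follows from the first and \eqref{eqn:Tate}.

We may assume that $d\geq2$, that $X(\F)\neq\emptyset$, and that $q\equiv-1 \bmod m$ with $m$ as in Lemma \ref{lem:prime}.
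Let $O$ be the unramified extension of $\Zl$ generated by the $m$-th roots of unity.
Its residue field $\kappa$ has odd degree over $\F_\ell$.
Let $\lambda$ be the rank one lattice over $\F_{q^2}$ on which $\Fr^2$ acts by $-q$.
We first reduce the theorem to the following statement.

\begin{proposition}\label{prop:surface}
Let $\tilde Y\to Y$ be a $\mu_m$-torsor, where $\tilde Y$ and $Y$ are smooth projective geometrically connected surfaces over $\F$.
Let $\LL$ be the rank one $O$-local system on $Y_{\F_{q^2}}$ attached to a faithful character $\chi$ of $\mu_m$,
and let $\EE$ be the direct image of $\LL\otimes\lambda$ on $Y$.
Assume that $H^1(\bar Y,\LL)$ has odd rank.
Then $H^3(Y,\EE(2))$ is the sum of the Gysin images of $H^1(T,\EE(1))$ for smooth projective curves $T\to Y$.
\end{proposition}

\begin{proof}[Proof that Proposition \ref{prop:surface} implies Theorem \ref{thm:surj}]
Let $L_0$ be the rank two $G$-lattice induced from $\lambda$.
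We first show that $\bH(X,L_0)$ is generated by curves.

Let $C_0$ be the smooth projective model of $y^m=x(1-x)$.
Each nontrivial character of $\mu_m$ occurs once in $H^1(\bar C_0)$.
Put $Z=\mathrm{Mor}(\mu_m,X)\times C_0$, where the first factor is a twisted form of $X^m$ on which $\mu_m$ acts by translation.
The diagonal action on $Z$ is free outside codimension $(m-1)d\geq4$.
The multiplicity of a nontrivial character in $H^1(\bar Z)$ is $b_1(X)+1$, which is odd.
A general complete intersection surface $Y\subset Z/\mu_m$ lies in the free locus.
By weak Lefschetz, its preimage $\tilde Y$ satisfies the hypotheses of Proposition \ref{prop:surface},
and $\bH(\tilde Y,L_0)\to\bH(Z,L_0)$ is surjective.

The sum $\epsilon$ of the idempotents of $\chi$ and $\chi^{-1}$ is defined over $\F$,
and $\epsilon\bH(\tilde Y,L_0\otimes O)=H^3(Y,\EE(2))^{\oplus2}$.
Let $\pi:Z\to X$ be the coordinate indexed by $1\in\mu_m$, and let $\iota:X\to Z$ be a section whose other coordinates are rational points.
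For $\gamma\neq1$ in $\mu_m$ the map $\pi\gamma\iota$ is constant, so $\pi_*\epsilon\iota_*=2/m$.
Thus $\epsilon\bH(\tilde Y,L_0\otimes O)$ maps onto $\bH(X,L_0\otimes O)$.
By Proposition \ref{prop:surface}, the latter group is generated by the curves $T\times_Y\tilde Y\to X$.

Now let $\F'/\F$ be the extension of degree $4N$, which is prime to $\ell$.
Since $\Fr^{4N}$ acts by $q^{2N}$ on both $M$ and $L_0$, it suffices to show that $\bH(X_{\F'},L_0)$ is generated by curves.
Let $X'$ be the Weil restriction of $X_{\F'}$ to $\F$.
Base change followed by the tautological projection gives a map $\bH(X',L_0)\to\bH(X_{\F'},L_0)$.
It has a section, given by the inclusion of one factor followed by corestriction, because constant maps induce zero.
So it remains to apply the first part of the proof to $X'$.
\end{proof}

The rest of this section proves Proposition \ref{prop:surface}.
Geometrically $\EE=\LL\oplus\LL^{-1}$, and we index the corresponding summands by $\pm$.
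Since $q\equiv-1\bmod m$, an element of $\pi_1(Y)$ lying over $\Fr$ acts on the fibre of $\tilde Y$ as a reflection.
It therefore exchanges the two summands of $\EE$, and its square is $-q$.
Hence $\det\EE=O(-1)$.

Fix $\xi\in H^3(Y,\EE(2))$.
Let $\Pi$ be the linear system of a large multiple of a very ample divisor on $Y$, with universal curve $\rho:\mathcal{Y}\to\Pi$.
Let $\Pi^\circ$ be the locus of smooth members.
Its complement is an irreducible hypersurface, and a general pencil is a Lefschetz pencil (\cite{SGA7}, XVII).
For a geometric member $\bar T$ of $\Pi^\circ$, of genus $g(T)$, put
\begin{equation*}
V=H^1(\bar T,\EE(1))=V_+\oplus V_-, \qquad \Lambda=H^2(\bar Y-\bar T,\EE(2))=\Lambda_+\oplus\Lambda_-.
\end{equation*}
The preimage of $\bar T$ in $\tilde Y$ is connected, so $\LL\otimes\kappa$ is nontrivial on $\bar T$.
Hence $\EE$ has cohomology on $\bar T$ only in degree $1$, and $V_\pm$ is free of rank $2g(T)-2$.
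The determinant of $\EE$ gives a perfect \emph{symmetric} form $\pair{\,}{\,}$ on $V$,
invariant under $\pi_1(\Pi^\circ)$, for which $V_+$ and $V_-$ are isotropic.
As $\bar Y-\bar T$ is affine, we have an exact sequence
\begin{equation}\label{eqn:Gysin}
0\to H^2(\bar Y,\EE(2))\to\Lambda\xrightarrow{\partial} V\to H^3(\bar Y,\EE(2))\to0.
\end{equation}

Let $\KK_\xi$ be the cone, on $\Pi$, of the sum of the Gysin map and $\xi$:
\begin{equation*}
R\rho_*\EE(1)[-2]\oplus O[-3]\to R\Gamma(\bar Y,\EE(2))_{\Pi}.
\end{equation*}
The stalk $\hat\Lambda$ of $H^2(\KK_\xi)$ at $\bar T$ is an extension of $\pi_1(\Pi^\circ)$-modules
\begin{equation*}
0\to\Lambda\to\hat\Lambda\to O\to0,
\end{equation*}
and $\partial$ extends equivariantly to $\hat\Lambda$.
Let $\hat\Lambda_1$ be the preimage of $1\in O$.
We pull the form back to $\hat\Lambda$ by $\partial$.
Our aim is to find an element of degree one in $\pi_1(\Pi^\circ)$ with a fixed point in $\hat\Lambda_1$.

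For $u\in\Lambda_+$ and $u'\in\Lambda_-$ with $\pair{u}{u'}=0$, define an isometry of $\hat\Lambda$ by
\begin{equation*}
E(u,u')(a)=a+\pair{a}{u'}u-\pair{a}{u}u'.
\end{equation*}
It takes sums in either variable to products, and $E(cu,u')=E(u,cu')$ for $c\in O$.
Let $\Gamma$ be the image of $\pi_1(\bar\Pi^\circ)$ in $\mathrm{Aut}(\hat\Lambda)$.
We have $\gamma E(u,u')\gamma^{-1}=E(\gamma u,\gamma u')$ for $\gamma\in\Gamma$.

\begin{lemma}\label{lem:PL}
There are $\Delta_\pm\in\Lambda_\pm$ with $\pair{\Delta_+}{\Delta_-}=0$ such that:
\begin{enumerate}
\item $\Gamma$ is topologically generated by the conjugates of $\tau=E(\Delta_+,\Delta_-)$;
\item $\Lambda_\pm$ is spanned by the orbit $\Gamma\Delta_\pm$;
\item some element of $\Gamma$ multiplies $\partial\Delta_\pm$ by $\zeta^{\pm1}$, where $\zeta$ is a primitive $m$-th root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\pi_1(\bar\Pi^\circ)$ is normally generated by the inertia group at the generic point of the discriminant.
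There the vanishing cycles of $\KK_\xi$ are those of $R\rho_*\EE$, up to shift and twist.
They form a module $\Phi=\Phi_+\oplus\Phi_-$ of rank two with trivial inertia action.
For $\sigma$ in the inertia group, $\sigma-1$ is the composite
\begin{equation*}
\hat\Lambda\xrightarrow{\partial}V\xrightarrow{\mathrm{can}}\Phi\xrightarrow{\mathrm{Var}(\sigma)}\Lambda,
\end{equation*}
where the last two maps respect the indices $\pm$.
The map $\mathrm{Var}(\sigma)$ is additive in $\sigma$, so it depends only on the image of $\sigma$ in the tame quotient $\Zl(1)$.
By the Picard--Lefschetz formula (\cite{SGA7}, XV), a generator acts by $E(\Delta_+,\Delta_-)$,
where $\Delta_\pm$ generates $\mathrm{Var}(\sigma)\Phi_\pm$ and $\partial\Delta_\pm$ are the two vanishing cycles.

(2) This is the usual generation of relative homology by thimbles. Let $\alpha:\Lambda\to\kappa$ vanish on $\Gamma\Delta_\pm$.
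By duality, $\alpha$ is a $\Gamma$-invariant element of $H^2_c(\bar Y-\bar T,\EE^\vee\otimes\kappa)$.
Over a Lefschetz pencil $\proj^1$, let $h:\mathcal{U}\to\proj^1$ be the family of complements of its members.
The map $\mathrm{can}$ for $Rh_!$ is dual to the map $\mathrm{Var}$ above.
So $\alpha$ extends across the singular members to a global section of $R^2h_!(\EE^\vee\otimes\kappa)$.
Since $R^ih_!=0$ for $i<2$, the space of such sections is $H^2_c(\mathcal{U},\EE^\vee\otimes\kappa)$.
But $\mathcal{U}$ is an affine line bundle over the complement in $\bar Y$ of the base points, and this complement has $H^0_c=0$.
Hence $\alpha=0$.

(3) The geometric decomposition group at the generic point of the discriminant acts on $\Phi_\pm$
through the stalk of $\LL^{\pm1}$ at the node, twisted by the quadratic character permuting the two branches.
The discriminant is birational to a projective bundle over $Y$ via the node, so the character of $\LL$ still has order $m$ on this group.
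The square of a suitable element has the required property, because $\mathrm{can}$ is equivariant.
\end{proof}

\begin{lemma}\label{lem:big}
There are free submodules $\Theta_\pm\subset\Lambda_\pm$ of rank $3$, in perfect duality with each other,
such that $\Gamma$ contains $E(u,u')$ whenever $\pair{u}{u'}=0$ and $u\in\Theta_+$ or $u'\in\Theta_-$.
\end{lemma}

\begin{proof}
\emph{Step 1.}
Let $\bar\Lambda_\pm$ be the quotient of $\Lambda_\pm\otimes\kappa$ by the kernel of the pairing.
These two spaces are dual to each other.
By \eqref{eqn:Gysin} their dimension differs from $2g(T)-2$ by a bounded amount, so it is at least $3$.
A nonzero $\Gamma$-stable subspace of $\bar\Lambda_+\otimes\bar\kappa$ pairs nontrivially with some $\gamma\Delta_-$.
It therefore contains $\gamma\Delta_+$, and is the whole space by Lemma \ref{lem:PL}(2).
So the image of $\Gamma$ in $\mathrm{GL}(\bar\Lambda_+)$ is absolutely irreducible and generated by transvections.

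We apply Theorem \ref{thm:ZS}. The unitary case is excluded because $[\kappa:\F_\ell]$ is odd.
An equivariant isomorphism $\bar\Lambda_+\simeq\bar\Lambda_-$ would match the images $\kappa\Delta_+$ and $\kappa\Delta_-$ of $\tau-1$.
This contradicts Lemma \ref{lem:PL}(3), so the symplectic case is excluded.
The image is thus $\SL_\nu(\kappa_0)$.
The line $\kappa\Delta_+$ is defined over $\kappa_0$, so $\zeta\in\kappa_0$ and $\kappa_0=\kappa$.
Hence $\Gamma$ maps onto $\SL(\bar\Lambda_+)$, and every transvection of $\bar\Lambda_+$ is the image of a conjugate of $\tau$.

\emph{Step 2.}
Choose conjugates $E(u_i,u_i')$ of $\tau$, for $i=1,2,3$, whose images are the elementary matrices
$e_{12}(1)$, $e_{23}(1)$, $e_{31}(\zeta)$. These matrices generate $\SL_3(\kappa)$.
Let $\Theta_+$ and $\Theta_-$ be the spans of the $u_i$ and of the $u_i'$.
The matrix $(\pair{u_i}{u_j'})$ is invertible, so
\begin{equation*}
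\hat\Lambda=\Theta_+\oplus\Theta_-\oplus\Theta^\perp, \qquad \Lambda_\pm=\Theta_\pm\oplus\Lambda_\pm^\perp,
\end{equation*}
where $\Theta^\perp$ is the orthogonal of $\Theta_+\oplus\Theta_-$ and $\Lambda_\pm^\perp=\Lambda_\pm\cap\Theta^\perp$.
Let $\SL(\Theta_+)$ act dually on $\Theta_-$ and trivially on $\Theta^\perp$.
Our three elements generate a closed subgroup of $\SL(\Theta_+)=\SL_3(O)$ which maps onto $\SL_3(\kappa)$.
For each $j$ it contains $1+\ell^j\eta$, where $\eta=E(u_1,u_1')-1$, and the conjugates of $\eta$ generate $\mathfrak{sl}_3(\kappa)$ additively.
Therefore $\SL(\Theta_+)\subset\Gamma$.

\emph{Step 3.}
Let $I_+$ be the submodule of those $u\in\Lambda_+^\perp$ such that $E(u,e')\in\Gamma$ for all $e'\in\Theta_-$.
By Step 2 it is enough to check this for one primitive $e'$.
Define $I_-$ in the same way. It remains to prove $I_\pm=\Lambda_\pm^\perp$, and by symmetry we treat $I_+$.

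Let $t=E(v,v')$ be a conjugate of $\tau$, with $(v,v')=(\gamma\Delta_+,\gamma\Delta_-)$. We claim that $v\in\Theta_+\oplus I_+$.
Suppose first that the $\Theta_-$-component of $v'$ is primitive.
Choose $e\in\Theta_+$ with $\pair{e}{v'}=1$, and a primitive $e'\in\Theta_-$ orthogonal to $e$ and $v$.
Then $tE(e,e')t^{-1}=E(e+v,e')$ lies in $\Gamma$.
It differs from $E(v^\perp,e')$ by an element of $\SL(\Theta_+)$, where $v^\perp$ is the $\Lambda_+^\perp$-component of $v$.
This proves the claim in this case.

Every nonzero vector of $\bar\Lambda_+$ is orthogonal to a nonzero vector of $\Theta_-\otimes\kappa$.
By Step 1 and the case just treated, $\Theta_+\oplus I_+$ therefore maps onto $\bar\Lambda_+$.
Now suppose that the $\Theta_-$-component of $v'$ is not primitive.
Then $\pair{u}{v'}$ is a unit for some $u\in I_+$.
Let $\gamma'=E(u,e')$ with $e'\in\Theta_-$ primitive.
The vector $\gamma' v'$ has primitive $\Theta_-$-component, and $\gamma'$ preserves $\Theta_+\oplus I_+$.
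Applying the first case to $\gamma' t\gamma'^{-1}$ proves the claim.
By Lemma \ref{lem:PL}(2) we obtain $\Lambda_+=\Theta_+\oplus I_+$.
\end{proof}

By the hard Lefschetz theorem for $\tilde Y$ there is an orthogonal decomposition
\begin{equation*}
V\otimes\Q=V^{fix}\oplus V^{van}, \qquad V^{fix}=H^1(\bar Y,\EE(1))\otimes\Q, \quad V^{van}=\partial\Lambda\otimes\Q.
\end{equation*}
By the hypothesis of Proposition \ref{prop:surface}, the spaces $V^{van}_\pm$ have \emph{odd} dimension.

We use the following elementary fact.
Let $W_+\oplus W_-$ be a nondegenerate quadratic space with $W_\pm$ isotropic, and let $h$ be an isometry exchanging $W_+$ and $W_-$.
Put $\beta_h(v,w)=\pair{hv}{w}$ for $v,w\in W_+$.
The fixed vectors of $h$ are the $w+hw$ with $h^2w=w$. Since $\pair{h^2w}{hv}=\beta_h(w,v)$, we get
\begin{equation}\label{eqn:parity}
\mathrm{Ker}(h-1)\simeq \textrm{the radical of the alternating form } \beta_h-{}^t\beta_h .
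\end{equation}
In particular, every element of odd degree in $\pi_1(\Pi^\circ)$ has a nonzero fixed vector in $V^{van}$.

\begin{lemma}\label{lem:element}
There is $g_0\in\pi_1(\Pi^\circ)$ of degree $1$ which fixes an element of $\hat\Lambda_1$ and whose fixed space in $V^{van}$ is a line.
\end{lemma}

\begin{proof}
Write elements of $\hat\Lambda$ as $a=a_++a_-+a^\perp$ with $a_\pm\in\Theta_\pm$ and $a^\perp\in\Theta^\perp$.
Choose $a\in\hat\Lambda_1$ such that $a_+$ and $a_-$ are primitive and the $V^{van}$-component $y$ of $\partial a$ satisfies $\pair{y}{y}\neq0$.
This is possible by varying $a_\pm$.
Let $g$ be any element of degree $1$ and put $b=ga$.
Then $b\in\hat\Lambda_1$, $\pair{b}{b}=\pair{a}{a}$ and $\pair{b}{\Lambda_\pm}=O$.
We move $b$ to $a$ by elements of $\Gamma$, using Lemma \ref{lem:big}.

If $b_+$ is not primitive, then $\pair{b}{u'}$ is a unit for some $u'\in\Lambda_-^\perp$.
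Applying $E(e,u')$ with $e\in\Theta_+$ primitive makes $b_+$ primitive and does not change $b_-$.
In the same way we make $b_-$ primitive.
Now write $a^\perp-b^\perp=u+u'$ with $u\in\Lambda_+^\perp$ and $u'\in\Lambda_-^\perp$.
Choose $e\in\Theta_+$ with $\pair{b}{e}=-1$ and independent of $b_+$ modulo $\ell$.
Then $E(e,u')$ adds $u'$ to $b^\perp$ and keeps $b_\pm$ primitive. In the same way we add $u$.
At this point $b^\perp=a^\perp$, hence $\pair{b_+}{b_-}=\pair{a_+}{a_-}$.
Finally, $\SL_3(O)$ is transitive on pairs of a primitive vector and a primitive covector with given pairing.
So we have found $g_1$ of degree $1$ fixing $a$.

The element $g_1$ exchanges the components $y_+$ and $y_-$ of $y$, so it has a fixed line in the plane they span.
Let $W_+\oplus W_-$ be the orthogonal complement of this plane in $V^{van}$. Then $\dim W_+$ is even.
Choose $e\in\Theta_+$ and $e'\in\Theta_-$, both orthogonal to $a$, with $\pair{e}{e'}\neq0$.
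The stabilizer $\Gamma_a$ contains all $E(e,u')$ and $E(u,e')$ with $u,u'$ orthogonal to $a$.
So the Zariski closure of its image in $\SL(W_+)$, over the fraction field of $O$,
contains the transvections with centre $e$ and those with axis $e'$. Hence it is $\SL(W_+)$.

Over an algebraic closure, as $\gamma$ runs over $\SL(W_+)$, the form $\beta_{\gamma g_1}$ runs over all bilinear forms on $W_+$ with a fixed nonzero determinant.
One of them is alternating.
By \eqref{eqn:parity} and density, there is $\gamma\in\Gamma_a$ such that $\gamma g_1$ has no nonzero fixed vector in $W_+\oplus W_-$.
We take for $g_0$ a lift of $\gamma g_1$ of degree $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surface}]
Let $g_0$ and its fixed point $a\in\hat\Lambda_1$ be as in Lemma \ref{lem:element}.
Let $r$ be the rank of $g_0-1$ on $V$, and let $s$ be the valuation of a nonzero $r\times r$ minor.
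By the Chebotarev theorem there is a closed point $t\in\Pi^\circ$, of degree congruent to $1$ modulo $2\ell$,
with a Frobenius element $g_t$ acting as $g_0$ on $\hat\Lambda/\ell^{s+1}$ and on $V/\ell^{s+1}$.

On $V^{fix}$ the element $g_t$ acts as a power of $g_0$, and on $V^{van}$ it has a nonzero fixed vector.
So $g_t-1$ has rank at most $r$ on $V$. It also has an $r\times r$ minor of valuation $s$.
Hence the torsion of $V/(g_t-1)$ is killed by $\ell^s$.

Let $Y_t$ be the base change of $Y$ to the residue field of $t$, and let $T\subset Y_t$ be the corresponding curve.
Its Gysin sequence reads
\begin{equation*}
H^1(T,\EE(1))\to H^3(Y_t,\EE(2))\to\Lambda/(g_t-1)\xrightarrow{\partial} V/(g_t-1).
\end{equation*}
By the definition of $\hat\Lambda$, the image of $\xi$ in $\Lambda/(g_t-1)$ is $\pm(g_t-1)a$.
This lies in $\Lambda\cap\ell^{s+1}\hat\Lambda=\ell^{s+1}\Lambda$, so the image of $\xi$ is $\ell^{s+1}b$ for some $b$.
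Then $\partial b$ is torsion in $V/(g_t-1)$, so $\ell^sb$ is the image of some $\xi'\in H^3(Y_t,\EE(2))$.
Thus $\xi-\ell\xi'$ comes from $T$.

Since $\deg t$ is prime to $\ell$, corestriction shows that $\xi$ comes from a curve modulo $\ell H^3(Y,\EE(2))$.
Nakayama's lemma finishes the proof.
\end{proof}

\section{Divisibility of $1$-cycles}\label{sec:inj}

Let $n$ be a power of $\ell$. The second half of Theorem \ref{main} is the following.

\begin{theorem}\label{thm:inj}
For every smooth projective geometrically connected $X$, the map $A(X)/n\to\bH(X)/n$ is injective.
\end{theorem}

By \eqref{eqn:Tate} we may assume $d\geq2$.
Embed $X$ in a projective space and choose a multiple $e$ of $n$ with $e\geq4d$.
Let $\Omega$ be the product of $d-1$ copies of the space of hypersurfaces of degree $e$.
A point $s\in\Omega$ cuts out a subscheme $B_s\subset X$.
Let $\Omega^\circ$ be the open subset where $B_s$ is a geometrically integral curve.

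By Benoist's theorem \cite{Be}, on an irreducible and generically reduced projective scheme of dimension $\geq2$,
the hypersurfaces of degree $e$ that fail to cut an irreducible and generically reduced divisor form a set of codimension $\geq e-1$.
Complete intersections in $X$ are Cohen--Macaulay, so repeated application gives
\begin{equation}\label{eqn:codim}
\mathrm{codim}(\Omega-\Omega^\circ)\geq e-1\geq 4d-1.
\end{equation}

Call a nonconstant morphism $g:D\to X$ \emph{good} if $D$ is a smooth projective geometrically connected curve and $H_1(D)\to H_1(X)$ is surjective.
Given such a morphism, let $Q$ be the smooth variety of triples $(y,s,x)\in D\times\Omega^\circ\times X$ such that $g(y)$ and $x$ are smooth points of $B_s$.
Define
\begin{equation*}
P=\{\,(y,s,x,\mathcal{N}) \; | \; (y,s,x)\in Q,\; \mathcal{N}\in\Pic^0(B_s),\; \mathcal{N}^{\otimes n}\simeq\mathcal{O}(x-g(y))\,\}.
\end{equation*}
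The map $P\to Q$ is a base change of multiplication by $n$ on the relative $\Pic^0$, so it is \'etale and surjective.
We denote the projections of $P$ by $y$, $s$ and $x$, and we let $P^\circ\subset P$ be the open subset where $x\neq g(y)$.

\begin{lemma}\label{lem:P}
The variety $P$ is geometrically connected, and the following hold.
\begin{enumerate}
\item Every $\alpha\in\bH(D)$ has a lift $\tilde\alpha\in\bH(P)$ with $y_*\tilde\alpha=\alpha$ and $x_*\tilde\alpha=g_*\alpha$.
\item The map $x:P^\circ\to X$ is a connected cover.
\item The subgroup $x_*\bH(P^\circ)$ has finite index in $\bH(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_1\subset D\times\Omega^\circ$ be the variety of pairs $(y,s)$ such that $g(y)$ is a smooth point of $B_s$.
The projection $P\to Q_1$ is smooth.
When $B_s$ is smooth, the fibre is the pullback $\tilde B_s$ of multiplication by $n$ under the Abel--Jacobi map of $B_s$.
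This is a connected abelian \'etale cover of $B_s$. Hence $P$ is geometrically connected.

(1) The projection $P\to Q_1$ has the section $x=g(y)$, $\mathcal{N}=\mathcal{O}$.
The variety $Q_1$ is open in a product of projective bundles over $D$.
Its complement has codimension $\geq2$, by \eqref{eqn:codim} and because being singular at $g(y)$ is a condition of codimension $2$.
So $\bH(Q_1)\to\bH(D)$ is surjective, and we push a lift of $\alpha$ forward by the section.

(2) The map $P^\circ\to D\times X$ is smooth, and $P^\circ\to X$ is surjective because any two distinct points lie on a smooth $B_s$.
To study the generic fibre we work over $\bar\F$.
Let $X'$ be the normalization of $X$ in the algebraic closure of $\bar\F(X)$ in $\bar\F(P)$.
Then $X'\to X$ is finite and separable, and $x$ factors through $X'$.

Let $(y,s)\in Q_1$ be general.
By the Bertini irreducibility theorem, the preimage of $B_s-\{g(y)\}$ in the Galois closure of $X'$ is irreducible.
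So $X'$ has the same monodromy group over $B_s$ as over $X$.
Since $\tilde B_s$ maps to $X'$, the cover $X'\to X$ is abelian of exponent dividing $n$, and the induced extension of $\bar\F(B_s)$ is unramified.
But $B_s$ meets each component of the branch divisor transversally at general points, and the ramification is tame.
So there is no branch divisor, and $X'\to X$ is an abelian \'etale cover.
The section in (1) lifts $Q_1\to D\to X$ to $X'$. As $H_1(Q_1)\to H_1(X)$ is surjective, $X'=X$.

(3) The first term of \eqref{eqn:HS} for $X$ is finite by weights, and $H_1(D)\to H_1(X)$ splits rationally by Poincar\'e reducibility.
So $g_*\bH(D)$ has finite index in $\bH(X)$, and by (1) so does $x_*\bH(P)$.
By the Gysin sequence, the cokernel of $\bH(P^\circ)\to\bH(P)$ embeds in a finite sum of groups $H^1(\F',M(1))$, with $\F'/\F$ finite.
These groups are finite.
\end{proof}

\begin{lemma}\label{lem:relation}
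Let $\Sigma$ be a smooth projective variety and $(y,s,x):\Sigma\to D\times\Omega^\circ\times X$ a morphism.
Suppose that its restriction to a dense open subset $\Sigma^\circ$ lifts to $P$.
Then $x_*w\equiv g_*y_*w \bmod nA(X)$ for all $w\in A(\Sigma)$.
\end{lemma}

\begin{proof}
By the moving lemma it suffices to prove the congruence in $\CH_1(X\times C)/n$ for an integral curve in $\Sigma\times C$ that meets $\Sigma^\circ\times C$.
Let $Z$ be its normalization, and let $\mathcal{B}\subset Z\times X$ be the induced family of curves $B_s$.
It has two sections, $x$ and $gy$.
On the generic fibre their difference is linearly equivalent to $n$ times a divisor.
All fibres are integral, so in $\CH_1(\mathcal{B})/n$ this difference is a combination of fibres.
The image of a fibre in $X\times C$ is the norm of a cycle $B_s\times\{c\}$ from a finite extension of $\F$.
It is divisible by $n$, because $n$ divides $e$.
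\end{proof}

We fix one good morphism $g_0:D_0\to X$, for instance a smooth complete intersection curve, and we denote the associated varieties by $P_0^\circ\subset P_0$.

\begin{lemma}\label{lem:single}
Let $z\in A(X)$ and $k\geq1$.
After an extension of $\F$ of degree prime to $\ell$, there are a good morphism $g:D\to X$ and $\varphi\in A(D)$ such that $z\equiv g_*\varphi \bmod \ell^kA(X)$.
\end{lemma}

\begin{proof}
We may assume that $C$ has a rational point $c$.
Consider the union of $g_0(D_0)\times\{c\}$ and the support of a cycle representing $z$.
A general complete intersection surface of large degree in $X\times C$ containing this curve is geometrically integral, and smooth at the generic points of the curve.
Let $S$ be a resolution of it.
Then $z$ is the image of a divisor $z_S$ on $S$, and $H_1(S)\to H_1(X)$ is surjective.
For $h$ sufficiently ample, take a smooth member $D$ of the very ample system $|z_S+\ell^kh|$.
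The map $D\to X$ is good by weak Lefschetz.
We let $\varphi$ be the component in $A(D)$ of the graph of $D\to C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inj}]
By Lemma \ref{lem:P}(3) we can choose $k$ such that $n$ divides $\ell^k$ and
\begin{equation*}
\ell^k\bH(X)\subset n\, x_*\bH(P_0^\circ).
\end{equation*}
Let $z\in A(X)$ satisfy $\cl(z)\in n\bH(X)$.
By Theorem \ref{thm:surj} we may subtract an element of $nA(X)$ and assume that $\cl(z)\in\ell^k\bH(X)$.

We are going to extend $\F$, so we need to choose $k$ uniformly.
Fix a prime $\ell'\nmid2\ell$ which does not divide the order of $\mathrm{GL}_j(\F_\ell)$ for any $j$ up to the minimal number of generators of
$\bigoplus_{i\leq2}H_i(X)\otimes M$.
In this proof we use only extensions of $\ell'$-power degree, which suffice for all general choices.
For such a degree $\delta$, the operator $1+\Fr+\cdots+\Fr^{\delta-1}$ is invertible on each $H_i(X)\otimes M$ with $i\leq2$.
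By \eqref{eqn:HS}, these extensions therefore do not change $\bH(X)$, and the displayed inclusion persists.

By Lemma \ref{lem:single} we may now assume that $z=g_*\varphi$, with $g:D\to X$ good and $\varphi\in A(D)$.
Then $\cl(z)=x_*\psi$ for some $\psi\in n\bH(P_0^\circ)$.
Let $P$ be the variety attached to $g$, and let $\tilde\alpha\in\bH(P)$ be a lift of $\cl(\varphi)$ as in Lemma \ref{lem:P}(1).
We have $x_*\tilde\alpha=\cl(z)=x_*\psi$.
Put
\begin{equation*}
\TT=P\times_XP_0^\circ,
\end{equation*}
which is smooth and geometrically connected.
By Lemmas \ref{lem:MV} and \ref{lem:P}(2), there is $\theta\in\bH(\TT)$ mapping to $(\tilde\alpha,\psi)$.

Next we replace $\TT$ by a projective surface. The morphism
\begin{equation*}
(y,y_0,s,s_0,x):\TT\to D\times D_0\times\Omega\times\Omega\times X
\end{equation*}
is quasi-finite, and the dimension of its target is $\dim\TT+4d-4$.
By Zariski's main theorem, $\TT$ is a dense open subset of a variety $\TT'$ finite over this target.
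By \eqref{eqn:codim}, the locus in $\TT'$ where $s$ or $s_0$ is not in $\Omega^\circ$ has codimension $\geq3$.
A general linear section of $\TT'$ of dimension $2$ avoids this locus.
It meets $\TT$ in a smooth geometrically connected surface $\Sigma^\circ$ such that $\bH(\Sigma^\circ)\to\bH(\TT)$ is surjective.
Let $\Sigma\supset\Sigma^\circ$ be a resolution of this linear section.

Lift $\theta$ to $\bH(\Sigma^\circ)$ and push it forward to $\bH(\Sigma)$.
By Theorem \ref{thm:surj} for $\Sigma$, the result is $\cl(w)$ for some $w\in A(\Sigma)\otimes\Zl$.
By construction,
\begin{equation*}
\cl(y_*w)=\cl(\varphi), \qquad \cl(y_{0*}w)=y_{0*}\psi\in n\bH(D_0).
\end{equation*}
By \eqref{eqn:Tate} this gives $y_*w=\varphi$ and $y_{0*}w\in nA(D_0)\otimes\Zl$.
Applying Lemma \ref{lem:relation} to $g$ and to $g_0$, we conclude that
\begin{equation*}
z=g_*y_*w = x_*w = g_{0*}y_{0*}w=0 \quad \textrm{in } A(X)/n. \qedhere
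\end{equation*}
\end{proof}

\section{Unramified cohomology and $0$-cycles}\label{sec:applications}

By unramified class field theory (\cite{K-S}, \cite{CT-S-S}), the group $\CH_0(X)$ is finitely generated and
$\CH_0(X)\otimes\Zl\simeq H^{2d}(X,\Zl(d))$.

\begin{proof}[Proof of Corollary \ref{cor:H3nr}]
Put $Y=S\times C$ and consider the three summands in \eqref{eqn:decomposition}.
On each of them the cycle map is injective modulo $n$, and the $\ell$-adic cycle map has torsion-free cokernel.
For $\CH_0(S)$ this is class field theory, for $\Pic(S)$ it is Kummer theory, and for $A(S)$ it is Theorems \ref{thm:surj} and \ref{thm:inj}.
So $\CH^2(Y)/n$ injects into the finite group $H^4(Y,\mu_n^{\otimes2})$.
The Bloch--Ogus sequence
\begin{equation*}
H^3(Y,\mu_n^{\otimes2})\to H^3_{nr}(Y,\mu_n^{\otimes2})\to\CH^2(Y)/n\to H^4(Y,\mu_n^{\otimes2})
\end{equation*}
then shows that $H^3_{nr}(Y,\QZl(2))$ is a quotient of $H^3(Y,\QZl(2))$, which is finite by weights.
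By \cite{CT-K}, Th\'eor\`eme 2.2, the quotient of $H^3_{nr}(Y,\QZl(2))$ by its maximal divisible subgroup is
the torsion subgroup of the cokernel of $\CH^2(Y)\otimes\Zl\to H^4(Y,\Zl(2))$.
This cokernel is torsion-free, so $H^3_{nr}(Y,\QZl(2))=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:MW}]
The restriction map $\CH_1(X\times C)\to\CH_0(X_K)$ is surjective and kills the summand $\CH_1(X)$.
So $\CH_0(X_K)/n$ is a quotient of $\CH_0(X)/n\oplus A(X)/n$, which is finite by Theorem \ref{main}.
\end{proof}

\begin{remark}
(1) By a transfer argument, $H^3_{nr}(Y,\QZl(2))=0$ for every smooth projective threefold $Y$ with a dominant rational map
$S\times C\dashrightarrow Y$ of degree prime to $\ell$.
An example is any smooth hypersurface
\begin{equation*}
f(x_0,x_1,x_2)=x_3^k+x_4^k
\end{equation*}
of degree $k$ in $\proj^4$, where $k$ divides $q+1$ and $\ell\nmid2pk$.
It is dominated with degree $k$ by the product of the surface $f=w^k$ and the Fermat curve of degree $k$.

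(2) By Theorem \ref{thm:surj}, the $\ell$-adic cycle map on $\CH_1(X\times C)\otimes\Zl$ has the same cokernel as the one on $\CH_1(X)\otimes\Zl$.
In particular, if a surface $S$ satisfies the Tate conjecture, then $\CH_1(S\times C)\otimes\Zl\to H^4(S\times C,\Zl(2))$ is surjective.
\end{remark}

We return to the invariant in \eqref{eqn:BO}.

\begin{corollary}\label{cor:Kato}
For every odd $n$ prime to $p$, the projection induces an isomorphism
\begin{equation*}
H^{d-2}(\bar X\times\bar C,\HH^{d+1}(\Z/n))\simeq H^{d-3}(\bar X,\HH^{d}(\Z/n)).
\end{equation*}
\end{corollary}

\begin{proof}
After a finite extension of $\F$ we have $N=1$, so we may assume that $n$ is a power of $\ell$.
Both sides vanish for $d\leq1$, so let $d\geq2$.
Write $KH_3(Y)$ for the second term of \eqref{eqn:BO}. That sequence is covariant for morphisms of smooth projective varieties.
A section $i:\bar X\to\bar X\times\bar C$ is split injective on $KH_3$, and we must show that it is surjective.

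Pass to the limit over finite extensions of $\F$ in Theorem \ref{thm:inj}.
Since $\CH_0(\bar X)/n=\Z/n$, we see that $i$ identifies the kernels of the last map of \eqref{eqn:BO} for $\bar X$ and for $\bar X\times\bar C$.
So $KH_3(\bar X\times\bar C)$ is generated by $i_*KH_3(\bar X)$ and the image of $H_3(\bar X\times\bar C,\Z/n)$.
Let $\bar S\subset\bar X$ be a smooth complete intersection surface.
By the K\"unneth formula and weak Lefschetz, $H_3(\bar X\times\bar C,\Z/n)$ is generated by the homology of $\bar X$ and of $\bar S\times\bar C$.
Finally $KH_3(\bar S\times\bar C)=H^3_{nr}(\bar S\times\bar C,\Z/n)$ embeds in $H^3_{nr}(\bar S\times\bar C,\QZl(2))$ by the Merkurjev--Suslin theorem \cite{M-S}.
The latter group vanishes by Corollary \ref{cor:H3nr} and passage to the limit.
\end{proof}

\end{document}
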